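\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Live}{\mathbf{Live}}
\newcommand{\FF}{\mathbf{FF}}

\begin{document}

\begin{abstract}
We give a short proof of Crane's theorem that the steady state cluster growth process is the cluster of the root in a stationary forest fire model on the infinite tree $\mathbb{Z}^*$. We build the model for all real times at once, from a recursion for the set of burning times of a vertex, so that stationarity is automatic.

Splitting one Poisson process into three parts then shows that the cluster of the root is a multitype Galton-Watson tree, that it is finite, and that it grows in an environment given by its own law. Thus the existence of the steady state cluster and its Galton-Watson description, which are prerequisites of the original proof, become consequences of the construction.
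\end{abstract}

\title[Steady state clusters from burning times]{Steady state clusters from a recursion for burning times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper we give a short construction of an infinite forest fire model, and use it to obtain the \emph{steady state cluster} $\mathcal{C}$ of Crane \cite{Crane}. This random finite rooted tree is defined by a fixed point property. Let a tree grow by grafting independent copies of $\mathcal{C}$ onto each of its vertices at rate $1$, and restart it from a single vertex whenever it explodes. Then the stationary law of this process, the \emph{steady state cluster growth process}, is again the law of $\mathcal{C}$.

The motivation comes from the mean field forest fire model of R\'ath and T\'oth \cite{RT}, in which an Erd\H{o}s-R\'enyi graph process is held at criticality by rare lightning strikes, each deleting the edges of one cluster. Crane, Freeman and T\'oth \cite{CFT} found the limiting evolution of the size of a tagged cluster. Crane, R\'ath and Yeo \cite{CRY} showed that the local limit at a fixed time is a multitype Galton-Watson tree, the type of a vertex being its \emph{age}, the time since it last burned. The objects in \cite{Crane} are the conjectured local limits of the stationary state.

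The main theorem of \cite{Crane}, in \S5.2 of that paper, concerns a forest fire model $\FF^\infty_t$, $t\ge0$, on the tree $\mathbb{Z}^*$, in which clusters burn on becoming infinite. It says that the component of the root is stationary up to relabelling, and that the live cluster of the root, with its ages, is a version of the steady state cluster growth process. The proof there begins with the cluster. It solves the fixed point equation, analyses a genealogical tree to obtain a recursive distributional equation (RDE), and finds the law of the explosion time. It then uses the RDE to identify $\mathcal{C}$ with a multitype Galton-Watson tree $H$, whose finiteness comes from a nonlinear integral equation. Copies of $H$ form the initial state of the model, and the consistency and stationarity of its truncations are checked last.

We begin instead with the burning times, on the whole time axis. There is then no initial state to prepare, and nothing about the cluster has to be known in advance. The only analytic input is that $h(a)=\tanh(a/2)$ and $g(a)=\exp(-\int_0^a h)$ satisfy
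\begin{equation}\label{E: h}
g \,=\, 1-h^2 \,=\, 2h'\,.
\end{equation}
Throughout, $\pi$ is the probability measure on $[0,\infty)$ with distribution function $h$. It has density $g/2$ and finite mean.

In \S\ref{S: growth} we define the growth process and show that it has at most one fixed point. In \S\ref{S: vertex} we study the fires at a single vertex. In \S\ref{S: RTP} we iterate that construction over the tree, letting fires travel only towards the root, and we find $H$ inside the result. In \S\ref{S: model} we let fires travel in both directions. This gives our main result, Theorem~\ref{T: main}, and Corollary~\ref{C: Crane} checks that it applies to the very process $\FF^\infty_t$ of \cite{Crane}. Our model also supplies the fully stationary extension for which \cite[\S5.3]{Crane} gives a sketch. The final section, \S\ref{S: symmetries}, is not needed for the main result. It recovers the RDE and proves involution invariance. We use no result of \cite{Crane}, only standard facts about Poisson processes \cite{LP} and regenerative processes \cite{Thorisson}.

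We do not address convergence of the R\'ath-T\'oth model, nor whether the fires are determined by the edge arrival times. For frozen percolation on the binary tree, R\'ath, Swart and Terpai \cite{RST} answered the latter question in the negative.

\subsection{Acknowledgement of sources}
The plan of solving a directed problem first and deriving the undirected process from it is that of Aldous \cite{Aldous}. The extension argument in \S\ref{SS: extension} is the usual construction of an invariant recursive tree process \cite[Lemma 6]{AB}. Starting from the remote past in \S\ref{S: vertex} follows Loynes \cite{Loynes}. The idea that ages make the cluster a Galton-Watson tree is due to R\'ath and Yeo; see \cite{Crane, CRY}. From \cite{Crane} we take the objects $\pi$ and $H$, the description of an edge by its arrival time and an a priori burning time (\S5.1 there), the relation between cluster size and time to explosion (\S3.1, used here in reverse), and the density calculation behind Proposition~\ref{P: RDE} (\S4.3 and \S4.6). Our contribution is the two-sided recursion, and the deduction of the fixed point property from it by way of Lemma~\ref{L: split}.

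\section{The cluster growth process}\label{S: growth}

\subsection{Growing aged trees in a constant environment}
An \emph{aged tree} is a rooted tree with a non-negative \emph{age} on each vertex and edge, considered up to isomorphism. Let $\mathcal{W}$ be a law on finite aged trees. The process $\mathcal{H}_1^{\mathcal{W}}(t)$ starts as one vertex of age $0$. All ages increase at rate $1$. Each vertex independently, at rate $1$, is joined by a new edge of age $0$ to the root of a fresh sample from $\mathcal{W}$. The process lives on $[0,t_\infty)$, where $t_\infty$ is the limit of its jump times.

Suppose $\mathbb{E}(t_\infty)<\infty$. Concatenating independent copies of $\mathcal{H}_1^{\mathcal{W}}$ gives a regenerative process. Its stationary version $\mathcal{H}^{\mathcal{W}}(t)$, $t \in \mathbb{R}$, is obtained by length-biasing the copy that contains time $0$, and satisfies
\begin{equation}\label{E: occupation}
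\mathbb{P}\big(\mathcal{H}^{\mathcal{W}}(0)\in\cdot\,\big)=\frac{1}{\mathbb{E}(t_\infty)}\int_0^\infty \mathbb{P}\big(t<t_\infty,\ \mathcal{H}_1^{\mathcal{W}}(t)\in\cdot\,\big)\,dt\,;
\end{equation}
see \cite[Chapters 8 and 10]{Thorisson}. Any stationary process that, from some finite random time onwards, is a concatenation of independent copies of $\mathcal{H}_1^{\mathcal{W}}$ has the law of $\mathcal{H}^{\mathcal{W}}$. Indeed, by the law of large numbers the two processes have the same long-run time averages.

We call $\mathcal{W}$ a \emph{fixed point} if $\mathbb{E}(t_\infty)<\infty$ and $\mathcal{H}^{\mathcal{W}}(0)$ has law $\mathcal{W}$. The same definitions apply to rooted graphs without ages, and forgetting ages takes a fixed point to a fixed point.

\subsection{Uniqueness of the fixed point}
\begin{lemma}\label{L: unique}
With or without ages, there is at most one fixed point.
\end{lemma}
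\begin{proof}
Let $\mathcal{W}$ and $\mathcal{W}'$ be fixed points, named so that $\mathbb{E}(t_\infty)$ is at least as large for $\mathcal{W}$ as for $\mathcal{W}'$. On a set of states with $k$ vertices, the probability inside the integral in \eqref{E: occupation} is a sum, over the number $j<k$ of jumps, of integrals against $\mathcal{W}^{\otimes j}$. The integrands are non-negative and vanish unless every attached sample has fewer than $k$ vertices. They do not depend on $\mathcal{W}$, because the jump rate is the current size. Induction on $k$ therefore gives $\mathcal{W}\le\mathcal{W}'$. Both are probability measures, so they are equal.
\end{proof}

We will see that a fixed point exists. A sample from it is the \emph{steady state cluster}, and the associated stationary process is the \emph{steady state cluster growth process}. As in \cite{Crane}, this process is written $\mathcal{H}(t)$ with ages and $\mathcal{C}(t)$ without. Here is the candidate.

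\begin{definition}\label{D: H}
$H$ is the following multitype Galton-Watson tree. The age of the root has law $\pi$. For a vertex of age $a$, the pairs $(x,b)$ giving the age of an edge to a child and the age of that child form a Poisson process of intensity $\mathbf{1}(0\le x\le a\wedge b)\,dx\,\pi(db)$.
\end{definition}

\section{Fires at a single vertex}\label{S: vertex}
Let $\mathcal{I}$ be a Poisson process of intervals $[\alpha,\Theta)$ whose left endpoints have rate $1$ on $\mathbb{R}$ and whose lengths are independent with law $\pi$. Think of an edge that arrives at a vertex at time $\alpha$ and will set it alight at time $\Theta$, unless another fire destroys the edge first. After a fire at time $s$, the next fire occurs at time
\[\phi(s):=\min\{\Theta\,:\,[\alpha,\Theta)\in\mathcal{I},\ \alpha\ge s\}\,.\]
The right endpoints also form a Poisson process of rate $1$, so the minimum exists and the iterates $\phi^n(s)$ increase to infinity. Counting the intervals inside $[0,y]$ gives
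\begin{equation}\label{E: gap}
\mathbb{P}(\phi(0)>y)=\exp\Big(-\int_0^y h(t)\,dt\Big)=g(y)\,.
\end{equation}

\begin{lemma}\label{L: vertex}
There is a locally finite set $B=B(\mathcal{I})\subset\mathbb{R}$, unbounded in both directions, in which the successor of each point $s$ is $\phi(s)$, and which has the following properties.
\begin{enumerate}
\item[(a)] The map $\mathcal{I}\mapsto B(\mathcal{I})$ is measurable and commutes with time shifts.
\item[(b)] $B\cap(-\infty,t]$ is determined by the intervals with $\Theta\le t$.
\item[(c)] Both $A:=-\max(B\cap(-\infty,0])$ and $Y:=\min(B\cap(0,\infty))$ have law $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B^s=\{\phi(s),\phi^2(s),\dots\}$. Call a time $r$ \emph{clear} if no interval has $\alpha<r<\Theta$. Since $\pi$ has finite mean, a fixed time is clear with positive probability. By ergodicity there are almost surely arbitrarily negative clear times.

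Let $r$ be clear, let $s\le r$, and let $s'$ be the last point of $\{s\}\cup B^s$ in $(-\infty,r]$. An interval beginning in $[s',r)$ would end by time $r$, whereas $\phi(s')>r$. So there is no such interval, and $\phi(s')=\phi(r)$. Hence $B^s\cap(r,\infty)=B^r$ for all $s\le r$. Let $B$ be the resulting limit of $B^s$ as $s\to-\infty$. It is unbounded below because $\phi(r)\to-\infty$ as $r\to-\infty$. It satisfies (a), and it inherits (b) and the successor rule from the sets $B^s$.

By (b), $A$ is independent of the intervals with $\Theta>0$. We have $Y>y$ exactly when no interval has $\alpha\ge-A$ and $0<\Theta\le y$, so
\[\mathbb{P}(Y>y\mid A)=\exp\Big(-\int_0^y h(A+t)\,dt\Big)=\frac{g(A+y)}{g(A)}\,.\]
At time $y \ge 0$, the time elapsed since the last point of $B$ is $A+y$ if $Y>y$, and is less than $y$ otherwise. By stationarity it has the same law $\mu$ as $A$. Therefore $\mu(y+da)/g(a+y)=\mu(da)/g(a)$ on $[0,\infty)$ for every $y\ge0$. This forces $\mu(da)/g(a)$ to be a multiple of Lebesgue measure, so $\mu=\pi$ by \eqref{E: h}. Finally $\mathbb{P}(Y>y)=\mu([y,\infty))$.
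\end{proof}

\section{The multitype Galton-Watson tree from a recursive tree process}\label{S: RTP}

\subsection{Fires that travel towards the root}\label{SS: extension}
The vertices of $\mathbb{Z}^*$ are the finite strings of integers. The root is the empty string $\emptyset$, and the children of $v$ are the strings $v.n$, $n\in\mathbb{Z}$. The edge joining $w$ to its parent has an \emph{arrival time} $\alpha_w$. Independently for each $v$, the times $\alpha_{v.n}$ list in increasing order a Poisson process of rate $1$ on $\mathbb{R}$, with $\alpha_{v.(-1)}\le0<\alpha_{v.0}$. We seek random sets $B_v\subset\mathbb{R}$ such that
\begin{equation}\label{E: recursion}
B_v=B\big(\{[\alpha_w,\Theta_w): w\text{ a child of }v\}\big),\quad\text{where }\ \Theta_w:=\min(B_w\cap(\alpha_w,\infty))\,.
\end{equation}

Give the vertices at height $n$ independent copies of the set $B$ of Lemma~\ref{L: vertex}, independent of the arrival times. Since $B$ is stationary, Lemma~\ref{L: vertex}(c) shows that their lengths $\Theta_w-\alpha_w$ are independent with law $\pi$, and independent of the arrival times. So \eqref{E: recursion} produces independent copies of $B$ at height $n-1$, independent of the arrival times of the edges up to that height. Continue down to the root. The resulting laws on the first $n$ levels are consistent, so Kolmogorov's extension theorem gives a solution of \eqref{E: recursion} on the whole tree.

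Write $\phi_v$ for the map $\phi$ associated with the intervals at $v$. Write $\omega_v$ for the \emph{data at $v$}: all the sets and arrival times carried by the vertices and edges of the subtree rooted at $v$. Every $\omega_v$ has the same law $\mathbf{P}$. The following properties hold for each finite number of levels, and hence in the limit.
\begin{enumerate}
\item[(P1)] The pairs $(\alpha_w,\omega_w)$, for $w$ a child of $\emptyset$, form a Poisson process of intensity $d\alpha\,\mathbf{P}(d\omega)$.
\item[(P2)] $\mathbf{P}$ is invariant under shifting all times by a constant and relabelling the children of each vertex in order.
\end{enumerate}

\subsection{The law of the cluster}
Let $a_v(t)=t-\max(B_v\cap(-\infty,t])$. Define an aged tree $L_v(t)$, a function of $\omega_v$, as follows. Its root is $v$, with age $a_v(t)$. For each child $w$ with $t-a_v(t)\le\alpha_w\le t$, the tree $L_w(t)$ is joined to $v$ by an edge of age $t-\alpha_w$. The \emph{future} of $v$ is
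\[\Pi_v:=\{(\alpha_w,\omega_w): w\text{ a child of }v,\ \alpha_w>0\}\,.\]

\begin{lemma}\label{L: split}
$L_\emptyset(0)$ has the law of $H$. Given $L_\emptyset(0)$, the futures of its vertices are independent Poisson processes of intensity $\mathbf{1}(\alpha>0)\,d\alpha\,\mathbf{P}(d\omega)$.
\end{lemma}
\begin{proof}
Split the Poisson process in (P1) into three independent parts, according as
\[\Theta_w\le0,\qquad\alpha_w\le0<\Theta_w,\qquad\text{or}\qquad0<\alpha_w\,.\]
By Lemma~\ref{L: vertex}, the first part determines $A=a_\emptyset(0)$, which has law $\pi$. The third part is $\Pi_\emptyset$. A child with $\alpha_w\le0$ lies in the second part if and only if $B_w$ misses $(\alpha_w,0]$, that is, $-\alpha_w\le a_w(0)$. The children in $L_\emptyset(0)$ are those with $0\le-\alpha_w\le A$, and they all lie in the second part, since they have $\Theta_w\ge\phi_\emptyset(-A)>0$.

Hence, given $A$ and $\Pi_\emptyset$, the pairs $(-\alpha_w,\omega_w)$ for these children form a Poisson process of intensity
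\[\mathbf{1}\big(0\le x\le A\wedge A(\omega)\big)\,dx\,\mathbf{P}(d\omega)\,,\]
where $A(\omega)$ is the age of the root of $\omega$ at time $0$. Since $A(\omega)$ has law $\pi$ under $\mathbf{P}$, the ages of these edges and children are as in Definition~\ref{D: H}. Given those ages, the $\omega_w$ are independent, each with law $\mathbf{P}$ conditioned on its root age. The same argument now applies to each $\omega_w$, and the lemma follows by induction on the height.
\end{proof}

\subsection{The cluster is finite}
\begin{lemma}\label{L: finite}
$H$ is almost surely finite, and $\mathbb{E}(z^{|H|})=1-\sqrt{1-z}$ for $0<z\le1$.
\end{lemma}
\begin{proof}
Let $Y_v=\min(B_v\cap(0,\infty))=\phi_v(-a_v(0))$. A child $w$ of $v$ in $L_v(0)$ has $\Theta_w=Y_w$. So $Y_v$ is the minimum of $\phi_v(0)$ and the $Y_w$ for these children. Iterating,
\[0<Y_\emptyset\le\inf_{v\in L_\emptyset(0)}\phi_v(0)\,,\]
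with equality on the right if $L_\emptyset(0)$ is finite. By Lemma~\ref{L: split} and \eqref{E: gap}, given $L_\emptyset(0)$ the variables $\phi_v(0)$ are independent with tail $g$. As $g(y)<1$ for all $y>0$, infinitely many of them would have infimum $0$. So $L_\emptyset(0)$ is finite. It follows that $1-h(y)=\mathbb{P}(Y_\emptyset>y)=\mathbb{E}\big(g(y)^{|H|}\big)$, and we put $z=g(y)=1-h(y)^2$.
\end{proof}

\section{The infinite forest fire model}\label{S: model}

\subsection{Fires that travel in both directions}
The set $B_w$ ignores the one fire that reaches $w$ along the edge from its parent. We correct for this, working outwards from the root. Put $F_\emptyset=B_\emptyset$ and $\beta_\emptyset=\infty$. For a child $w$ of $v$, put $\beta_w=\min(F_v\cap(\alpha_w,\infty))$ and
\begin{equation}\label{E: F}
F_w=\big(B_w\cap(-\infty,\beta_w)\big)\cup\{\beta_w,\ \phi_w(\beta_w),\ \phi_w^2(\beta_w),\ \dots\}\,.
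\end{equation}

\begin{definition}
In the \emph{infinite forest fire model}, a vertex $v$ \emph{burns} at the times in $F_v$, and its age is the time since it last burned. The edge from $w$ to its parent has age $t-\alpha_w$ at time $t$. It is a \emph{future} edge before $\alpha_w$, is \emph{live} during $[\alpha_w,\beta_w)$, and \emph{burns} at time $\beta_w$. The live edges form a spanning forest $\Live_t$, whose components are the \emph{clusters}. We write $\Live_{t-}$ for the spanning forest of edges with $\alpha_w<t\le\beta_w$.
\end{definition}

\begin{lemma}\label{L: edges}
\begin{enumerate}
\item[(a)] If $w$ is a child of $v$, then $\beta_w\le\Theta_w$, and $\beta_w$ is the first point after $\alpha_w$ of both $F_v$ and $F_w$.
\item[(b)] If $t<\beta_v$, then the part of the cluster of $v$ at time $t$ that lies in the subtree rooted at $v$ is the aged tree $L_v(t)$.
\end{enumerate}
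\end{lemma}
\begin{proof}
By \eqref{E: F}, consecutive points $s<s'$ of $F_v$ satisfy $s'\le\phi_v(s)$, with equality unless $s'=\beta_v$. Choosing them with $s\le\alpha_w<s'$ gives $\beta_w=s'\le\phi_v(s)\le\Theta_w$. So $B_w$ misses $(\alpha_w,\beta_w)$, which proves (a).

If $t<\beta_v$ then $F_v$ and $B_v$ agree up to time $t$. Thus $v$ has age $a_v(t)$, and its live edges to children $w$ are those of $L_v(t)$. These children satisfy $t<\beta_w$, so (b) follows by induction.
\end{proof}

\begin{proposition}\label{P: rules}
Almost surely the following hold for all $t\in\mathbb{R}$.
\begin{enumerate}
\item[(a)] Every cluster of $\Live_t$ is finite.
\item[(b)] All vertices and edges of the infinite components of $\Live_{t-}$ burn at time $t$, and nothing else does.
\item[(c)] In each infinite component of $\Live_{t-}$, the vertex nearest the root starts an infinite line of descent $w_1,w_2,\dots$ with $\Theta_{w_i}=\beta_{w_i}=t$ for all $i$.
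\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{L: edges}(a), a live edge and its two endpoints all burn next at the same time. So a component of $\Live_{t-}$ burns entirely or not at all, and the cluster of a vertex loses no edge until that vertex burns.

By Lemmas~\ref{L: split} and~\ref{L: finite} and (P2), almost surely $L_w(q)$ is finite for all $w$ and all rational $q$. In a cluster at time $q$, the vertex nearest the root has finitely many live edges, and by Lemma~\ref{L: edges}(b) they lead to trees $L_w(q)$. So clusters are finite at rational times. The cluster of $v$ at any time $t$ is contained in its cluster at a rational time $q>t$ preceding its next fire. This proves (a).

A component of $\Live_{t-}$ that does not burn lies in $\Live_t$, so it is finite. Now take one that does burn, and let $u$ be its vertex nearest the root. Then $t\ne\beta_u$, so
\begin{equation}\label{E: ignited}
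t=\phi_u(s),\quad\text{where $s$ is the predecessor of $t$ in $F_u$.}
\end{equation}
Hence $u$ has a child $w$ with $s\le\alpha_w<\Theta_w=t$, and this child has $\beta_w=t$. Since $t\in B_w$, and $F_w$ agrees with $B_w$ before time $t$, statement \eqref{E: ignited} also holds with $w$ in place of $u$. Repeating the step gives an infinite line of descent within the component, and proves (b) and (c).
\end{proof}

\subsection{Steady state growth of the cluster of the root}
\begin{theorem}\label{T: main}
In the infinite forest fire model, clusters burn exactly when they become infinite, in the sense of Proposition~\ref{P: rules}. Moreover:
\begin{enumerate}
\item[(i)] The whole model is stationary up to order-preserving relabelling. In particular, so is the component of the root in the forest of live and future edges.
\item[(ii)] The law of $H$ is the unique fixed point. Thus $H$ is the steady state cluster, with or without ages.
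\item[(iii)] The cluster of the root is a version of $\mathcal{H}(t)$, and with its ages forgotten it is a version of $\mathcal{C}(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The definition of the model commutes with time shifts, so (i) follows from (P2).

Let $\mathcal{W}$ be the law of $H$, and let $\theta_1<\theta_2<\cdots$ be the positive burning times of the root. By (P1) and (P2), the arrival times $\alpha_w$ at the root, each marked with the data $\omega_w$ seen from time $\alpha_w$, form a Poisson process with independent marks of law $\mathbf{P}$. By Lemma~\ref{L: vertex}(b), the $\theta_i$ are stopping times for it. By Lemma~\ref{L: edges}(b), the evolution of the cluster of the root during $[\theta_i,\theta_{i+1})$ depends only on the points in that period. The strong Markov property shows that these cycles are independent and identically distributed. Their length has tail $g$, so it has finite mean.

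To identify the law of a cycle, grow a tree without fires, as follows. The root joins at time $\theta_i$, with age $0$. Whenever a vertex $v$ has joined, and $w$ is a child whose arrival time is later than this, attach $L_w(\alpha_w)$ to $v$ at time $\alpha_w$. The vertices of $L_w(\alpha_w)$ join at that time, and we count them one generation later than $v$. All ages increase at rate $1$.

Suppose that, given the generations so far, the vertices of the latest generation have independent futures distributed as $\Pi_\emptyset$, each seen from its joining time. This is true of the root. Then edges arrive at these vertices as independent Poisson processes of rate $1$, and the data $\omega_w$ seen from the arrival times are independent with law $\mathbf{P}$. By Lemma~\ref{L: split}, the attached trees are independent copies of $H$, and the supposition holds for the next generation. So, up to the limit $\tau$ of its successive jump times, the growing tree is a copy of $\mathcal{H}_1^{\mathcal{W}}$ started at time $\theta_i$.

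The cluster of the root follows this tree from one jump to the next. Indeed, while it is finite it does not burn, by Proposition~\ref{P: rules}(b), and an edge arriving from $w$ brings exactly $L_w(\alpha_w)$, by Lemma~\ref{L: edges}(b). Hence $\tau\le\theta_{i+1}$. The component of the root in $\Live_{\tau-}$ is infinite, so it burns, and $\tau=\theta_{i+1}$.

The cluster of the root is therefore a stationary process which after time $\theta_1$ is a concatenation of independent copies of $\mathcal{H}_1^{\mathcal{W}}$. So it is a version of $\mathcal{H}^{\mathcal{W}}$. At time $0$ it equals $L_\emptyset(0)$, which has law $\mathcal{W}$. Thus $\mathcal{W}$ is a fixed point, and Lemma~\ref{L: unique} gives (ii) and (iii).
\end{proof}

\begin{remark}
In \cite[\S2.5]{Crane} the ages in $\mathcal{C}$ are defined as sums of times spent along a genealogical tree. Those sums increase at rate $1$, start from $0$ on a new edge, and are unchanged by grafting. They therefore define a fixed point in our sense, and (ii) includes the identification of $H$ with $\mathcal{C}$, ages and all, made in \cite[\S4.6]{Crane}.
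\end{remark}

\subsection{Agreement with Crane's construction}
We recall how $\FF^\infty_t$, $t\ge0$, is specified in \cite[\S5.1]{Crane}. Its initial forest of live and future edges consists of independent copies of the component of the root, and these never interact, so we describe only that component. At time $0$ the cluster of the root is a copy of $H$. Each of its vertices has future edges arriving at rate $1$, and each such edge leads to an independent copy of the whole initial structure.

For each $n$, the law of the evolution up to height $n$ is as follows. Given the initial state up to that height, each vertex $v$ at height $n$, of initial age $a$, receives an independent Poisson process of points $(t,y)$ with intensity
\begin{equation}\label{E: ignition}
\mathbf{1}(t>0,\ y\le t+a)\,dt\,\pi(dy)\,.
\end{equation}
The point $(t,y)$ burns the truncated cluster of $v$ at time $t$, unless $v$ has burned during $(t-y,t)$. There are no other fires. This rule determines the evolution, since up to any finite time it involves only finite trees carrying finitely many points.

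\begin{corollary}\label{C: Crane}
Let $K$ be the component of the root among the edges of our model that are live or future at time $0$. The restriction of our model to $K$ and to times $t\ge0$ has the law just described. Consequently, in $\FF^\infty_t$ the component of the root is stationary up to order-preserving relabelling, and the live cluster of the root is a version of $\mathcal{H}(t)$.
\end{corollary}
\begin{proof}
Every $v\in K$ has $\beta_v>0$, so Lemmas~\ref{L: split} and~\ref{L: edges}(b) give the initial state. As in the proof of Lemma~\ref{L: split}, given this state up to height $n$, the data $\omega_v$ at height $n$ are independent, each with law $\mathbf{P}$ conditioned on its root age. Assign to such a $v$ the points $(\Theta_w,\Theta_w-\alpha_w)$ for its children $w\in K$, that is, for those with $\Theta_w>0$ and $\alpha_w\ge-a_v(0)$. By Lemma~\ref{L: vertex}(b), these points are conditionally Poisson with intensity \eqref{E: ignition}.

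If $v$ does not burn during $(\alpha_w,\Theta_w)$, then it burns at time $\Theta_w$, by Lemma~\ref{L: edges}(a). Conversely, a fire at a time $t>0$ that involves a vertex of $K$ of height at most $n$ lies inside $K$. By Proposition~\ref{P: rules}(c), it contains a vertex $w$ at height $n+1$ with $\Theta_w=\beta_w=t$, whose parent has therefore not burned during $(\alpha_w,\Theta_w)$. So our fires obey the stated rule for every $n$. The last assertion now follows from Theorem~\ref{T: main}.
\end{proof}

\section{Symmetries of the cluster and of the model}\label{S: symmetries}

\subsection{Cutting the youngest edge}
The steady state cluster can also be defined by the following RDE, so we check that it holds for $H$.

\begin{proposition}\label{P: RDE}
The law of $H$ is invariant under uniform re-rooting, and $H$ is a singleton with probability $1/2$. Given $|H|\ge2$, orient the youngest edge uniformly, cut it, root the two pieces at its ends, and subtract its age from all other ages. The pieces are independent copies $H_1,H_2$ of $H$. Given them, the age of the cut edge is exponential with rate $|H_1|+|H_2|$.
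\end{proposition}
\begin{proof}
A vertex of age $a$ has on average $\lambda(a)=\int_0^a(1-h)=a+\log g(a)$ children, so $h'(a)e^{-\lambda(a)}=\frac12e^{-a}$. Label the vertices of $H$ by $1,\dots,|H|$ uniformly at random. Multiplying the Poisson densities at the vertices, the density for a given labelled rooted tree on $k$ vertices, with given vertex ages $a_v$ and edge ages, is
\[\frac1{k!}\prod_v\tfrac12e^{-a_v}\,,\]
provided that no edge is older than either of its endpoints, and is $0$ otherwise. This does not depend on the root, and for $k=1$ it has total mass $1/2$.

Subtracting the age $x$ of the youngest edge from all other ages has Jacobian $1$, turns the constraint into the same constraint on each piece, and extracts a factor $e^{-kx}$. Forgetting the root gives a factor $k$, and choosing the orientation gives $1/2$. Summing over the $\binom ki$ label sets for a first piece of size $i$ turns $1/k!$ into $1/(i!\,(k-i)!)$. So on the event $|H|\ge2$ the law of $(x,H_1,H_2)$ is
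\[\tfrac12\,ke^{-kx}\,dx\;\mathbb{P}(H\in dT_1)\,\mathbb{P}(H\in dT_2),\qquad k=|T_1|+|T_2|\,.\qedhere\]
\end{proof}

Thus $\mathcal{C}$ is a singleton with probability $1/2$, and otherwise arises by linking the roots of two independent copies of $\mathcal{C}$ and choosing a new root uniformly. By induction on the size, no other law on finite rooted trees has this property.

\subsection{Involution invariance}
Let $M$ be the tree $\mathbb{Z}^*$ with each vertex marked by $F_v$ and each edge by $(\alpha_w,\beta_w)$, considered up to isomorphism. The following property, announced in \cite{Crane}, is the necessary condition of Aldous and Steele \cite{AS} for a local weak limit.

\begin{proposition}
For every measurable $f\ge0$, summing over the children $w$ of the root,
\[\mathbb{E}\sum_w f(M,\emptyset,w)=\mathbb{E}\sum_w f(M,w,\emptyset)\,.\]
\end{proposition}
\begin{proof}
By (P1) and the Mecke formula \cite[Theorem 4.1]{LP}, each side is an integral over $\alpha\in\mathbb{R}$ of an expectation in which the root has data $\omega\sim\mathbf{P}$ together with one extra child $w$, having arrival time $\alpha$ and independent data $\omega'\sim\mathbf{P}$. Let $\Theta$ and $\Theta'$ be the first points after $\alpha$ of the root sets of $\omega$ and $\omega'$. The extra interval $[\alpha,\Theta')$ does not change $B_\emptyset$ up to time $\alpha$. It makes the next point $\beta=\Theta\wedge\Theta'$, and plays no further part. So $F_\emptyset$ and $F_w$ are obtained from $\omega$ and $\omega'$ respectively by the same formula \eqref{E: F}, with the same $\beta$. All other marks are found by working outwards from this edge. Exchanging $\omega$ and $\omega'$ therefore exchanges its two ends.
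\end{proof}

\end{document}
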